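\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}
\def\co{\colon\thinspace}
\def\G{\Gamma}
\def\g{\gamma}
\def\e{\epsilon}

\begin{document}

\title[Pinching and nilpotency degree]{\bf
Pinching and nilpotency degree via repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek and Kapovitch proved that $a\ge k$ whenever a complete
manifold with sectional curvature in $[-a^2,-1]$ has a $k$-step
nilpotent subgroup in its fundamental group. We give a short proof
by comparison geometry. Ricci flow, collapsing theory and the
estimates for almost flat manifolds are replaced by one inequality
between the displacement of an isometry and that of its square.
The proof applies to all free isometric actions, discrete or not.
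\end{abstract}
\maketitle

\section{Introduction}

A nonabelian nilpotent subgroup of the fundamental group keeps a
negatively curved metric from being close to hyperbolic. This paper
gives an elementary proof of the sharp form of this fact, which is due
to I.~Belegradek and V.~Kapovitch~\cite[Theorem 1.1]{BK-pinch}.
Throughout, $a\ge 1$, and ``$k$-step'' means of nilpotency degree
exactly $k$.

\begin{thm}\label{thm: main}
Suppose that $M$ is a complete Riemannian manifold with
$-a^2\le\sec(M)\le -1$, and that $\G\le\pi_1(M)$ is $k$-step
nilpotent. Then $a\ge k$. In particular, $\G$ is abelian if $a<2$.
\end{thm}

The known approach goes back to M.~Gromov. Along a ray into the cusp,
the displacement of each nontrivial element of $\G$ decays at least as
fast as $e^{-t}$ and no faster than $e^{-at}$. So it is enough to
bound the displacement of a nontrivial $k$-fold commutator by a
constant times the product of the displacements of its entries. For
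compact horosphere quotients this bound is part of the theory of almost
flat manifolds~\cite[Corollary 1.5.2]{BuKa}. In the general case Gromov
outlined a weaker estimate on $a$ that involves $\dim M$, and asked for
an improvement~\cite[p.~309]{Gro}. Belegradek and Kapovitch answered
the question by smoothing the metric with the Ricci flow, finding an
almost flat orbit of an N-structure of J.~Cheeger, K.~Fukaya and
Gromov~\cite{CFG}, and applying the estimates of~\cite{BuKa} inside
that orbit. They also showed that the constant $k$ is
optimal~\cite[Theorem 1.3]{BK-pinch}; that result is neither used nor
reproved here.

We get the same commutator bound by looking at the powers of the
commutator $z$. Since $z^{m^k}$ is a word of length $O(m)$ in the
entries, many powers of $z$ have small displacement. On the other hand,
$z$ can be chosen with trivial rotational part at infinity, and then
each squaring nearly doubles its displacement, as long as the latter
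stays small. Hence the displacement of $z$ must have been very small to
begin with. Discreteness plays no role in this argument, so it proves
slightly more.

\begin{thm}\label{thm: free}
Let $X$ be a complete simply-connected Riemannian manifold with
$-a^2\le\sec(X)\le -1$. If a $k$-step nilpotent group $\G$ acts on $X$
freely and isometrically, then $a\ge k$.
\end{thm}

The ingredients have all appeared before. The rotational part at
infinity is due to B.~Bowditch~\cite[Section 3]{Bow}. The closest
earlier argument that we know is the remark ending Section~2
of~\cite{BK-pinch}, which sketches how Bowditch's construction and an
estimate from~\cite{BuKa} lead to the weaker bound $a\ge k-1$.
In~\cite[Section 6]{BK-class} the same authors use, for another
purpose, that the rotational parts form a virtually abelian group, and
that an element $w$ with trivial rotational part and small displacement
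at $p$ moves $p$ almost to the midpoint of $[p,w^2p]$. The distortion
of commutators in nilpotent groups is classical, and measuring an
element by the time its powers need to leave a small set is a device
from the solution of Hilbert's fifth problem~\cite{Gle}. Our
contribution is to derive the commutator bound from these facts.
For completeness, the appendix proves the part of Bowditch's work that
we need.

\section{Proof of Theorems~\ref{thm: main} and~\ref{thm: free}}
\label{sec: proof}

Theorem~\ref{thm: main} is Theorem~\ref{thm: free} for the action of
$\G$ on the universal cover of $M$, so we prove the latter. We may
assume $k\ge 2$. Let $n=\dim X$. By Cartan's fixed point theorem, $\G$
is torsion free.

Recall that an isometry of $X$ without fixed points is of one of two
types (see~\cite{EO, BGS}). An {\it axial} isometry preserves exactly
one geodesic line. A {\it parabolic} isometry preserves no line, fixes
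exactly one point at infinity, and preserves each horosphere centered
there. Take a central element $\zeta\ne 1$ of $\G$. If some element of
$\G$ were axial, its line would be preserved by $\zeta$, and hence by
all of $\G$. Then $\G$ would act freely and isometrically on
$\mathbb R$, and so would be abelian. Thus all nontrivial elements of
$\G$ are parabolic, and since they commute with $\zeta$, they share its
fixed point $\xi$ at infinity.

Fix a unit speed ray $c$ asymptotic to $\xi$, and identify all the
spaces $T_{c(t)}X$ with $\mathbb R^n$ by a parallel orthonormal frame
along $c$. Let $P_{x,y}\co T_xX\to T_yX$ be the parallel transport along
the segment $[x,y]$, and let $\g_*$ be the differential of $\g\in\G$.
The {\it displacement} and the {\it rotational part} of $\g$ at
$x=c(t)$ are
\[
d_\g(t)=d(x,\g x)\qquad\text{and}\qquad
r_t(\g)=P_{\g x,x}\circ\g_*\in O(n).
\]
We use two known facts, both proved in the appendix. Here $\|\cdot\|$
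is the operator norm.

\smallskip\noindent
(i) For each $\g\ne 1$ there is $A_\g>0$ such that
$A_\g^{-1}e^{-at}\le d_\g(t)\le A_\g e^{-t}$ for all $t\ge 0$.

\smallskip\noindent
(ii) There are a homomorphism $\phi\co\G\to O(n)$ and a constant
$q=q(a)>0$ such that $\|r_t(\g)-\phi(\g)\|\le q\,d_\g(t)$ for all
$\g\in\G$ and $t\ge 0$.

\smallskip
First we show that squaring an element of $\ker\phi$ nearly doubles a
small displacement. Let $\phi(\g)=I$, $x=c(t)$ and
$v=\exp_x^{-1}(\g x)$, and abbreviate $d_\g(t)=|v|$ to $d_\g$. The map
$\exp_{\g x}^{-1}$ sends $\g^2x$ to $\g_*v$, and $x$ to $-P_{x,\g x}v$.
It is $1$-Lipschitz because $\sec(X)\le 0$, so by (ii)
\[
d_{\g^2}\ \ge\ |\g_*v+P_{x,\g x}v|\ =\ |r_t(\g)v+v|\ \ge\
(2-q\,d_\g)\,d_\g .
\]
Equivalently,
\begin{equation}\label{square}
1-q\,d_{\g^2}\ \le\ (1-q\,d_\g)^2\qquad\text{for all }\g\in\ker\phi .
\end{equation}

Next we find a nontrivial $k$-fold commutator in $\ker\phi$. Write
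$[g,h]=ghg^{-1}h^{-1}$ and $[g_1,\dots,g_k]=[g_1,[g_2,\dots,g_k]]$.
In a $k$-step nilpotent group the $k$-fold commutator is a homomorphism
in each entry, and its values generate the last nontrivial term of the
lower central series. (This standard fact follows by induction along
that series from the identities $[gh,u]=g[h,u]g^{-1}[g,u]$ and
$[g,uw]=[g,u]\,u[g,w]u^{-1}$.) Thus there are $\g_1,\dots,\g_k\in\G$
with $z=[\g_1,\dots,\g_k]\ne 1$, and for all positive integers $m_j$
\begin{equation}\label{power}
z^{m_1\cdots m_k}=[\g_1^{m_1},\dots,\g_k^{m_k}].
\end{equation}
The closure of $\phi(\G)$ in $O(n)$ is a compact nilpotent Lie group,
so its identity component is a torus, of some finite index $p$. Replace
each $\g_j$ by $\g_j^p$. This replaces $z$ by $z^{p^k}$, which is again
nontrivial as $\G$ is torsion free. Now all $\phi(\g_j)$ lie in the
torus, and since $k\ge2$ we get $z\in\ker\phi$.

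We now play (\ref{power}) against (\ref{square}). The triangle
inequality gives $d_{g^m}\le m\,d_g$ and $d_{[g,h]}\le 2d_g+2d_h$, so
by (\ref{power})
\begin{equation}\label{upper}
d_{z^{m_1\cdots m_k}}\ \le\ 2^k\,(m_1d_{\g_1}+\dots+m_kd_{\g_k}).
\end{equation}
Set $\e=(2^{k+1}kq)^{-1}$. By (i), for every large $t$ we have
$0<d_{\g_j}\le\e$ for all $j$. Fix such a $t$, define integers
$l_j\ge 0$ by
\[
\e/2<2^{l_j}d_{\g_j}\le\e ,
\]
and let $l=l_1+\dots+l_k$. Any integer $i\in[0,l]$ is a sum
$i_1+\dots+i_k$ of integers $i_j\in[0,l_j]$. Taking $m_j=2^{i_j}$
in (\ref{upper}), we see that
\[
u_i:=1-q\,d_{z^{2^i}}\ \ge\ 1-2^kkq\e\ =\ \tfrac12
\qquad\text{for } i=0,\dots,l .
\]
All powers of $z$ lie in $\ker\phi$, so $u_{i+1}\le u_i^2$
by (\ref{square}). As $u_0,\dots,u_l$ are positive, this can be
iterated:
\[
\tfrac12\ \le\ u_l\ \le\ u_0^{2^l}\ \le\ \exp(-2^lq\,d_z).
\]
Hence $q\,d_z\le 2^{-l}$, and by the choice of the $l_j$ we arrive at
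the commutator bound
\begin{equation}\label{prod}
d_z(t)\ \le\ C\,d_{\g_1}(t)\cdots d_{\g_k}(t),
\qquad C=q^{-1}(2/\e)^k .
\end{equation}

Since $C$ does not depend on $t$, we conclude from (i) that
\[
A_z^{-1}e^{-at}\ \le\ C\,A_{\g_1}\cdots A_{\g_k}\,e^{-kt}
\]
for all large $t$. Therefore $a\ge k$. \qed

\begin{rmk}
The argument for $a\ge k-1$ in~\cite{BK-pinch} estimates a commutator
through the rotational parts of its entries, and so it takes the
entries from $\ker\phi$. Above, only the commutator itself has to lie
in $\ker\phi$, and this is why no step is lost. In general the entries
cannot be taken from $\ker\phi$. For example, let the integer
Heisenberg group act on $\mathbb{CH}^3$ by Heisenberg translations
preserving a totally geodesic $\mathbb{CH}^2$. Compose this action with
rotations about $\mathbb{CH}^2$, using a character into $U(1)$ that is
injective on the abelianization. Then $\ker\phi$ is the center.
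\end{rmk}

\appendix

\section{On asymptotic rays and parallel transport}

Here we verify the facts (i) and (ii) of Section~\ref{sec: proof}.

Fact (i) is the usual exponential convergence of asymptotic rays. Let
$b_t$ move each point of $X$ a distance $t$ towards $\xi$. By the Jacobi
field comparison of E.~Heintze and H.-C.~Im~Hof~\cite{HIH}, this is a
$C^1$ flow that permutes the horospheres centered at $\xi$, preserves
their unit normal field, and satisfies
\[
e^{-at}|v|\le |(b_t)_*v|\le e^{-t}|v|
\]
for $t\ge 0$ and $v$ tangent to such a horosphere. Note that
$c(t)=b_t(c(0))$ and $\g c(t)=b_t(\g c(0))$. Applying $b_t$ to a path
that joins $c(0)$ to $\g c(0)$ within their common horosphere gives the
upper bound in (i). Also $b_t^{-1}$ is $e^{at}$-Lipschitz on $X$, so
$d_\g(t)\ge e^{-at}d_\g(0)$, which is the lower bound.

For (ii) we follow the idea of~\cite[Section 3]{Bow}; see
also~\cite[Section 4]{BK-class}. By polarization, the bounds on
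$\sec(X)$ give a constant $q=q(a)$ with
$|R(v_1,v_2)v_3|\le q\,|v_1\wedge v_2|\,|v_3|$. We claim that for all
$x,y,w\in X$
\begin{equation}\label{hol}
\|P_{y,w}P_{x,y}-P_{x,w}\|\ \le\ q\min\{d(x,y),\,d(y,w),\,d(w,x)\}.
\end{equation}
The left side equals $\|h-I\|$, where $h$ is the holonomy around the
triangle $xyw$. This number does not depend on the initial vertex or on
the direction of travel. So it suffices to show that
$|P_{x,y}P_{w,x}v-P_{w,y}v|\le q\,d(x,y)$ for each unit vector
$v\in T_wX$.

Let $\sigma\co[0,1]\to X$ be the geodesic from $x$ to $y$, and let
$f(s,u)=\exp_w(u\exp_w^{-1}\sigma(s))$ for $s,u\in[0,1]$. Extend $v$ to
a field $V$ along $f$ that is parallel in $u$ and has $V(s,0)=v$. Then
\[
\nabla_sV(s,0)=0\qquad\text{and}\qquad
\nabla_u\nabla_sV=R(f_u,f_s)V .
\]
Fix $s$, and put $\rho=|f_u|=d(w,\sigma(s))$. If $\rho=0$, then
$\nabla_sV(s,1)=0$. Otherwise, the component $J$ of $f_s$ normal to
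$f_u$ is a Jacobi field with $J(0)=0$ and $|J(1)|\le d(x,y)$. Since
$\sec(X)\le -1$, Rauch comparison shows that $|J(u)|/\sinh(\rho u)$ is
nondecreasing, and therefore
\[
|\nabla_sV(s,1)|\ \le\
q\,d(x,y)\int_0^1\frac{\rho\sinh(\rho u)}{\sinh\rho}\,du
\ =\ q\,d(x,y)\tanh(\rho/2)\ \le\ q\,d(x,y).
\]
As $V(0,1)=P_{w,x}v$ and $V(1,1)=P_{w,y}v$, integration over $s$
proves (\ref{hol}).

Now let $x=c(t)$ and $y=c(s)$. Isometries commute with parallel
transport, so as an operator on $T_xX$
\[
r_s(\g)=P_{y,x}P_{\g y,y}\,\g_*\,P_{x,y}
=P_{y,x}P_{\g y,y}P_{\g x,\g y}\,\g_* .
\]
By (\ref{hol}), replacing $P_{\g y,y}P_{\g x,\g y}$ by $P_{\g x,y}$
costs at most $q\,d_\g(s)$, and then replacing $P_{y,x}P_{\g x,y}$ by
$P_{\g x,x}$ costs at most $q\,d_\g(t)$. Thus
\[
\|r_s(\g)-r_t(\g)\|\ \le\ q\,d_\g(s)+q\,d_\g(t).
\]
By (i) the limit $\phi(\g)=\lim_{s\to\infty}r_s(\g)\in O(n)$ exists, and
letting $s\to\infty$ gives the inequality in (ii). Finally, for
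$\g,\delta\in\G$ we have
\[
r_t(\g)\,r_t(\delta)=P_{\g x,x}P_{\g\delta x,\g x}\,(\g\delta)_* ,
\]
which by (\ref{hol}) is within $q\,d_\g(t)$ of $r_t(\g\delta)$. Letting
$t\to\infty$, we see that $\phi$ is a homomorphism.

\small
\begin{thebibliography}{BGS85}

\bibitem[BGS85]{BGS}
W.~Ballmann, M.~Gromov, and V.~Schroeder,
\emph{Manifolds of nonpositive curvature},
Progress in Mathematics, vol.~61, Birkh\"auser, 1985.

\bibitem[BK05]{BK-pinch}
I.~Belegradek and V.~Kapovitch,
\emph{Pinching estimates for negatively curved manifolds with nilpotent
fundamental groups}, Geom. Funct. Anal. \textbf{15} (2005), 929--938;
arXiv:math/0405579.

\bibitem[BK06]{BK-class}
I.~Belegradek and V.~Kapovitch,
\emph{Classification of negatively pinched manifolds with amenable
fundamental groups}, Acta Math. \textbf{196} (2006), 229--260;
arXiv:math/0402268.

\bibitem[Bow93]{Bow}
B.~H. Bowditch, \emph{Discrete parabolic groups},
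J. Differential Geom. \textbf{38} (1993), 559--583.

\bibitem[BuK81]{BuKa}
P.~Buser and H.~Karcher, \emph{Gromov's almost flat manifolds},
Ast\'erisque \textbf{81} (1981).

\bibitem[CFG92]{CFG}
J.~Cheeger, K.~Fukaya, and M.~Gromov,
\emph{Nilpotent structures and invariant metrics on collapsed
manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 327--372.

\bibitem[EO73]{EO}
P.~Eberlein and B.~O'Neill, \emph{Visibility manifolds},
Pacific J. Math. \textbf{46} (1973), 45--109.

\bibitem[Gle52]{Gle}
A.~M. Gleason, \emph{Groups without small subgroups},
Ann. of Math. (2) \textbf{56} (1952), 193--212.

\bibitem[Gro91]{Gro}
M.~Gromov, \emph{Foliated Plateau problem. II. Harmonic maps of
foliations}, Geom. Funct. Anal. \textbf{1} (1991), 253--320.

\bibitem[HIH77]{HIH}
E.~Heintze and H.-C.~Im~Hof, \emph{Geometry of horospheres},
J. Differential Geom. \textbf{12} (1977), 481--491.

\end{thebibliography}
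\end{document}
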